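\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Gluing along branched covered cylinders\\ by a degree argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

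\begin{abstract}
Hutchings and Taubes counted the ways of gluing two index $1$
pseudoholomorphic curves in the symplectization of a contact
3-manifold, with a branched cover of an $\R$-invariant cylinder
between them. They showed that the answer is the number of zeroes of
an explicit ``linearized section'' of an obstruction bundle. This is
the analytic input to the identity $\partial^2=0$ in embedded contact
homology. We give a shorter proof of their theorem, under the same
hypotheses and including the signs. No nonlinear obstruction section
is constructed. Instead, the equation for the glued curves is joined
by a straight line to the equation for the zeroes of the linearized
section. An integration by parts and a winding number argument show
that the solutions along this line form a compact cobordism.
\end{abstract}

\section{Introduction}

The purpose of this paper is to reprove the main theorem of Hutchings
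and Taubes \cite[Thm.\ 1.1]{ht2}. We take from \cite{ht1,ht2} the
definitions needed to state it, and recall them below. The proof uses
none of the lemmas of \cite{ht2}. It assumes the basic theory of
punctured pseudoholomorphic curves \cite{ms,wsft}: elliptic
regularity, the similarity principle, Fredholm theory with exponential
weights, and determinant lines. Other outside results are stated where
they are used.

\subsection{Geometric setup}
\label{sec:setup}

Let $\lambda$ be a contact form on a closed 3-manifold $Y$, with all
Reeb orbits nondegenerate, and put $\xi=\Ker\lambda$. An almost complex
structure $J$ on $\R_s\times Y$ is \emph{admissible} if it is
$\R$-invariant, takes $\partial_s$ to the Reeb vector field, and
restricts to a $d\lambda$-compatible complex structure on $\xi$.
``Generic'' refers to a residual set of such $J$ in the $C^\infty$
topology. We call a curve \emph{simple} if it is not multiply covered.
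For generic $J$ all simple curves are unobstructed \cite{dragnev}.
Write $\mc{M}^J(\alpha_+,\alpha_-)$ for the moduli space of curves
whose positive and negative ends, ordered and asymptotically marked,
are at the lists of orbits $\alpha_+$ and $\alpha_-$.

Throughout, $U_+\in\mc{M}^J(\alpha_+,\beta_+)$ and
$U_-\in\mc{M}^J(\beta_-,\alpha_-)$ form a gluing pair
\cite[Def.\ 1.9]{ht1} satisfying the two assumptions of
\cite[\S1.2]{ht2}. Explicitly:
\begin{description}
\item{(i)} $U_\pm$ is immersed and has index $1$. It is the union of a
connected simple curve $u_\pm$ and some unbranched covers of
$\R$-invariant cylinders.
\item{(ii)} All orbits in $\beta_\pm$ cover one embedded elliptic orbit
$\alpha$, whose monodromy angle is an irrational number $\theta$.
\item{(iii)} Label the negative ends of $U_+$ by $i=1,\dots,N_+$ and the
positive ends of $U_-$ by $i=-1,\dots,-N_-$. Let $a_i$ be the
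multiplicity of end $i$, and put $m_i=\sgn(i)a_i$. Then
\begin{equation}
\label{eqn:one}
\sum_i m_i=0,\qquad \sum_i\ceil{m_i\theta}=1.
\end{equation}
\item{(iv)} Call $i$ \emph{active} if end $i$ belongs to $u_\pm$. If an
index zero branched cover of $\R\times\alpha$ has as its positive
multiplicities the inactive $a_i$ with $i>0$, then its negative
multiplicities form the same partition. The same holds with positive
and negative exchanged.
\end{description}
Put $N=N_++N_-$. In a formula that contains both $\pm$ and an index
$i$, the sign is that of $i$.

\subsection{Statement of the main result}
\label{sec:statement}

We first describe the count of gluings
\cite[Defs.\ 1.10 and 1.12]{ht1}. Graphs of normal sections are formed
with the exponential maps of \S\ref{sec:graphs}.

\begin{definition}
\label{def:G}
Let $\mc{G}_\delta$ be the set of index $2$ curves
$C\in\mc{M}^J(\alpha_+,\alpha_-)$ that can be cut along circles as
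$C_-\cup C_0\cup C_+$ in the following way. There are numbers $R_\pm$
with $R_+-R_->2/\delta$, and normal sections $\psi_\pm$ over the part
$\pm s\ge-1/\delta$ of $U_\pm$ with $\sup|\psi_\pm|<\delta$, such that
$C_\pm$ is the graph of $\psi_\pm$ translated by $R_\pm$. The piece
$C_0$ is compact and lies in the radius $\delta$ tubular neighborhood
of $\R\times\alpha$. Ends of $C$ are labeled as in $U_\pm$. Those
coming from $u_\pm$ carry the markings of $u_\pm$, and the others may
be marked arbitrarily.

For small $\delta$, take an open set $\mc{U}$ with
$\mc{G}_{\delta'}/\R\subset\mc{U}\subset\mc{G}_\delta/\R$ for some
$\delta'>0$, such that $\partial\overline{\mc{U}}$ is finite. Then
$\#G(U_+,U_-)=-\#\partial\overline{\mc{U}}$. This is independent of the
choices \cite[\S1.3]{ht1}.
\end{definition}

The signs come from \emph{coherent orientations} \cite{fh,bm}, in the
conventions of \cite[\S9.5]{ht2}. These orient, continuously, the
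determinant lines of all real Cauchy--Riemann operators with
nondegenerate asymptotics on line bundles over surfaces with ordered,
marked ends. We need two of their properties.
\begin{description}
\item{(O1)} Glue all positive ends of a surjective operator $D_1$ to
all negative ends of a surjective operator $D_2$, using long necks.
Then the isomorphism $\Ker D_1\oplus\Ker D_2\to\Ker(D_1\#D_2)$ given by
cutting off and projecting preserves orientations.
\item{(O2)} If all ends are elliptic, the orientation is obtained by
deforming to a complex linear operator with the monodromy angles held
fixed.
\end{description}
Property (O2) is an axiom for planes and closed surfaces. It then holds
in general, since complex orientations respect gluing and disjoint
union. The moduli space is oriented at an immersed unobstructed curve
$C$ by the kernel of its normal operator $D_C$. Its quotient by $\R$ is
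oriented by putting the translation first. The normal operator $D_\pm$
of $U_\pm$ is surjective, with kernel spanned by the normal part
$\nu_\pm$ of $\partial_s$. The sign of $\nu_\pm$ is called
$\epsilon(U_\pm)$.

We now describe the other side of the formula. Rescale so that $\alpha$
is parametrized by $t\in S^1=\R/2\pi\Z$, and put $z=s+it$. In a unitary
trivialization of $\alpha^*\xi$, the asymptotic operator of $\alpha$
and of its covers is
\[
L=i\partial_t+S(t),\qquad S(t)\text{ symmetric}.
\]
Consider $L$ on $\R/2\pi a_i\Z$. Let $E_i$ be its largest negative
eigenvalue if $i>0$, and its smallest positive eigenvalue if $i<0$. Let
$\mc{B}_i$ be the eigenspace, viewed as a space of functions on $\R$.
Each active end has an \emph{asymptotic eigenfunction}
$\gamma_i\in\mc{B}_i$, see \eqref{eqn:asym}. The collection $\gamma$ is
\emph{admissible} if
\begin{equation}
\label{eqn:adm}
\gamma_i\ne0,\qquad \gamma_i\ne\gamma_j(\cdot+2\pi k)
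\qquad (i\ne j,\ k\in\Z).
\end{equation}

Let $\mc{M}$ be the space of connected genus zero branched covers
$\Sigma\to\R\times S^1$ with labeled, marked ends, where end $i$ has
the sign of $i$ and multiplicity $a_i$. It is a complex manifold of
dimension $N-2$. Let $\mc{M}_R$ be the subset where all ramification
points have $|s|\le R$. On functions $w:\Sigma\to\C$ define
\[
D_\Sigma w=\dbar w+\tfrac12S(t)w\,d\zbar
=\tfrac12(\partial_sw+Lw)\,d\zbar.
\]
This operator has index
$\chi(\Sigma)+\sum_i(2\ceil{m_i\theta}-1)=4-2N$, and it is injective
(Lemma~\ref{lem:energy}). Its cokernels, identified with their duals by
the $L^2$ product, form the \emph{obstruction bundle} over $\mc{M}$.
Fix a path from $S$ to the constant $\theta$ through loops with
monodromy angle $\theta$. This deforms $D_\Sigma$ to a complex linear
operator and so orients the bundle. Writing $\sigma\in\Ker D_\Sigma^*$
as $\sigma_i\,d\zbar$ on end $i$, the \emph{linearized section} is
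\begin{equation}
\label{eqn:s0}
\mf{s}_0(\Sigma)(\sigma)=\sum_{i\text{ active}}
\pm\langle\gamma_i,\sigma_i(\pm R,\cdot)\rangle_{L^2},
\qquad \Sigma\in\mc{M}_{R-r}.
\end{equation}
For admissible $\gamma$ and $R\gg r\gg0$, its zeroes avoid the boundary
of the compact set $\mc{M}_{R-r}$ (Proposition~\ref{prop:key}). Their
signed count $\#\mf{s}_0^{-1}(0)$ is therefore defined and independent
of $R$ and $r$.

\begin{theorem}[Hutchings--Taubes]
\label{thm:main}
Let $J$ be generic, and let $(U_+,U_-)$ satisfy (i)--(iv). Then its
asymptotic eigenfunctions are admissible, and for any system of
coherent orientations,
\[
\#G(U_+,U_-)=\epsilon(U_+)\,\epsilon(U_-)\,\#\mf{s}_0^{-1}(0).
\]
\end{theorem}

The number $\#\mf{s}_0^{-1}(0)$ is evaluated in \cite{ht1}, where it is
shown to be the same for all admissible $\gamma$. We do not use this.

\subsection{Guide to the paper}

The proof in \cite{ht2} constructs a nonlinear section $\mf{s}$ of the
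obstruction bundle by contraction mappings in Morrey spaces. It then
studies the regularity of $\mf{s}$, proves that a gluing map on
$\mf{s}^{-1}(0)$ is bijective, deforms $\mf{s}$ to $\mf{s}_0$ using
decay estimates for cokernel elements from \cite{ht1}, and
differentiates the whole construction to compare signs. We know of no
other proof. Later work on related gluing problems \cite{bh,rooney,dy}
keeps this scheme, and lightens it by assuming that the equation is
linear near the orbit or critical point.

We compute a degree instead. After some local preliminaries in
\S\ref{sec:local} and \S\ref{sec:generic}, there are three steps.

In \S\ref{sec:covers} we prove a linear statement: at an approximate
zero of $\mf{s}_0$, the ramification points are far from $s=\pm R$. The
proof is a rescaling argument and needs no estimates on cokernel
elements.

In \S\ref{sec:deform} we write the Cauchy--Riemann equation on the
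glued surface as an equation $\mc{F}_1=0$ on
$U_-\sqcup\Sigma\sqcup U_+$. The passage between the two is an explicit
linear isometry. We join $\mc{F}_1$ by a straight line to an affine
equation $\mc{F}_0$ whose solutions are the zeroes of $\mf{s}_0$. The
linear statement makes the set of solutions along this line compact.
The equations are smooth only along the strata of $\mc{M}$, but the
lower strata have codimension at least two, so a generic cobordism
misses them.

In \S\ref{sec:signs} we identify the count at the end $\mc{F}_1$ with
$\#G$. The method gives the count, and does not give the description of
the moduli space as $\mf{s}^{-1}(0)$.

Many ingredients are borrowed. From \cite{ht2} come the graph equation
of \S\ref{sec:graphs}, the idea of looking at the end with the largest
pregluing error, the lifting of an eigenfunction to the cover (their
\S8.4), smoothness along strata (their \S6.3), and the bundle map
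$\mf{n}$ (their \S10.4). Counting zeroes by asymptotic winding is due
to Hofer, Wysocki and Zehnder \cite{hwz2}, and is applied to branched
covers in \cite[\S2]{ht1}. Lemma~\ref{lem:energy} is a quantitative
form of the linearized energy argument of Fabert \cite{fabert}. The
isometry in \S\ref{sec:homotopy} is a version of excision for elliptic
operators \cite[\S7.1]{dk}, and of gluing and anti-gluing in polyfold
theory \cite{hwzsc}. The use of weights in
Proposition~\ref{prop:generic} follows a suggestion in
\cite[Rem.\ 3.3]{ht2}, credited there to Wendl; compare \cite{bh}.
Lemma~\ref{lem:immersed} is a direct consequence of \cite{is,wauto}.

\section{Equations for $J$-holomorphic curves}
\label{sec:local}

We write $L^p_1$ for the Sobolev space with one derivative in $L^p$.
The letter $c$ denotes a positive constant whose value may change. It
never depends on $\Sigma$, $R$ or $r$.

\subsection{Graphs}
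\label{sec:graphs}

Given a compact smooth family of complex tangent lines in
$\R\times Y$, there is a smooth family of small $J$-holomorphic discs
tangent to them, and a choice made near a closed subset of the
parameters can be kept; see \cite{sikorav} and
\cite[Lem.\ 5.4]{taubes}. We recall the reason. In a chart centered at
the given point, the equation reads $\dbar f+q(f)\partial f=0$ with
$q(0)=0$. Let $P$ be the Cauchy transform, normalized so that $Pg$ and
$\partial Pg$ vanish at $0$. Then $f\mapsto f+P(q(f)\partial f)$ is a
local diffeomorphism of a H\"older space. It matches small
$J$-holomorphic discs with ordinary holomorphic discs having the same
center and derivative, and the latter can be patched by a partition of
unity.

Apply this to $\xi$ along $\alpha$ and translate in $s$. We obtain
coordinates $(z,w)$ near $\R\times\alpha=\{w=0\}$ in which the discs
$z=\text{const}$ are $J$-holomorphic, with holomorphic coordinate $w$.
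The $(1,0)$-forms are then spanned by
\[
dz-A\,d\zbar,\qquad dw+B\,d\zbar,
\]
where $A(t,w)$ and $B(t,w)$ vanish at $w=0$. A graph $w=w(z)$ is
$J$-holomorphic exactly when the product of these forms vanishes on it,
that is, when
\begin{equation}
\label{eqn:graph}
\mc{E}(w):=(w_{\zbar}+Aw_z+B)\,d\zbar=0.
\end{equation}
On any branched cover $\Sigma$, we have $\mc{E}(w)=D_\Sigma w+Q(w)$,
where $Q(w)=(Aw_z+B_2)\,d\zbar$ and $B_2$ vanishes to second order at
$w=0$. In particular, for small $\eta$ and $\psi$,
\begin{equation}
\label{eqn:Q}
|Q(\eta+\psi)-Q(\eta)|\le
c\,(|\eta|+|\nabla\eta|+|\psi|)(|\psi|+|\nabla\psi|).
\end{equation}
Pointwise and $L^2$ norms on $\Sigma$ always refer to the singular flat
metric $ds^2+dt^2$. The Banach spaces $L^4$ and $L^4_1$ refer to smooth
coordinates near the ramification points. In a holomorphic coordinate
$u$, the principal part of \eqref{eqn:graph} is
$w_{\overline u}+A\,(\overline{z_u}/z_u)\,w_u$. Its coefficient is
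small, but may be discontinuous.

Choose similar coordinates at all orbits where $U_\pm$ has ends. Far
out, each end is the graph of a function $\eta$ tending to zero
\cite{hwz1}. Choose an exponential map on the normal bundle of $U_\pm$
that has $J$-holomorphic fibers and is given on the ends by
$v\mapsto(z,\eta+v)$. Change the complex structure on the domain
slightly, by cutting off $A$ in $dz-A\,d\zbar$, so that $z$ is
holomorphic far out on each end. The computation above applies in any
local holomorphic coordinate and local trivialization. It gives a
globally defined equation $\mc{E}_\pm(\psi)=0$, of the form
\eqref{eqn:graph} with $A$ small, for the graph of a normal section
$\psi$ to be $J$-holomorphic. On the ends
$\mc{E}_\pm(\psi)=\mc{E}(\eta+\psi)$, and everywhere
\begin{equation}
\label{eqn:Qpm}
|\mc{E}_\pm(\psi)-D_\pm\psi|\le c|\psi|(|\psi|+|\nabla\psi|).
\end{equation}
Here and below, the $(0,1)$-forms of two nearby complex structures are
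identified by projection.

\subsection{Estimates and asymptotics}

\begin{lemma}
\label{lem:local}
(a) There is $k_0>0$ with the following property. If $\psi$ is an
$L^4_1$ map from the unit disc $\mathbb{D}$ to $\C$ or $\C^2$ with
$|\dbar\psi|\le k_0|\nabla\psi|+|f|$, then
\[
\|\psi\|_{L^4_1(\mathbb{D}/2)}\le
c\big(\|\psi\|_{L^4(\mathbb{D})}+\|f\|_{L^4(\mathbb{D})}\big).
\]

(b) Let $E$ be the smallest positive eigenvalue of a nondegenerate
asymptotic operator $L$. There is $k_1>0$ such that every bounded,
locally $L^4_1$ function on the half-cylinder $s\ge0$ with
$|\psi_s+L\psi|\le k_1(|\psi|+|\nabla\psi|)$ satisfies
\[
\|\psi\|_{L^4_1(n\le s\le n+1)}\le ce^{-3En/4}\sup|\psi|\qquad(n\ge1).
\]
The analogous statement holds on negative half-cylinders.
\end{lemma}

\begin{proof}
(a) Apply the Calder\'on--Zygmund inequality to a cutoff of $\psi$ and
absorb the gradient term.

(b) Write the inequality as $(\partial_s+L+K)\psi=0$, where $K$ is a
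first order linear operator with measurable coefficients of size
$O(k_1)$. Extend $K$ by zero to the whole cylinder. For small $k_1$,
the operator $\partial_s+L+K:L^2_1\to L^2$ is invertible with weight
$e^{\omega\max(s,0)}$, both for $\omega=3E/4$ and for a small
$\omega<0$. By (a), a cutoff of $\psi$ lies in the second, larger
space. Its image has compact support, so it lies in the first space,
with norm at most $c\sup|\psi|$. Now apply (a) again.
\end{proof}

Let $\eta$ describe a positive end of a curve. By (b) and elliptic
regularity, $\eta$ and its derivatives are $O(e^{-3Es/4})$. Hence
$f=\eta_s+L\eta$ and its derivatives are $O(e^{-3Es/2})$. Integrating
this equation in each eigenspace of $L$ gives, for some small
$\kappa\in(0,E/2)$ and together with first derivatives,
\begin{equation}
\label{eqn:asym}
\eta=e^{-Es}\gamma(t)+O(e^{-(|E|+\kappa)|s|}).
\end{equation}
This is the familiar asymptotic formula of \cite{hwz1}. If $\Pi$ is the
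projection to the $E$ eigenspace, the asymptotic eigenfunction is
\begin{equation}
\label{eqn:gamma}
\gamma=e^{Es_0}\Pi\eta(s_0,\cdot)+\int_{s_0}^\infty
e^{Es}\Pi f(s,\cdot)\,ds.
\end{equation}
It may be zero. On a negative end, \eqref{eqn:asym} holds with $E$ the
largest negative eigenvalue.

\subsection{Curves near the $\R$-invariant cylinder}

\begin{lemma}
\label{lem:neck}
The following hold in a small tubular neighborhood of $\R\times\alpha$.

(a) On a $J$-holomorphic curve where $z$ is nowhere locally constant,
there is a unique complex structure making $z$ holomorphic. For this
structure, $w$ is locally $L^4_1$ and $\mc{E}(w)=0$.

(b) Conversely, the graph of an $L^4_1$ solution of $\mc{E}(w)=0$ on a
branched cover is, after reparametrization, a $J$-holomorphic curve.

(c) Suppose $(z_n,w_n)$ and $(z,w)$ are as in (b), are defined on one
disc, and $(z_n,w_n)\to(z,w)$ uniformly. Then a subsequence of the
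reparametrized curves converges in $C^\infty_{\rm loc}$ to the graph of
$w$.
\end{lemma}

\begin{proof}
We use the basic theory of the Beltrami equation \cite[Ch.\ 5]{aim}.
Let $b$ be measurable, supported in $\mathbb{D}$, and bounded by a
small constant. Then $\Phi_{\overline u}=b\Phi_u$ has a normalized
homeomorphic solution, with $\Phi$ and $\Phi^{-1}$ locally bounded in
$L^4_1$ independently of $b$. Every $L^2_1$ solution is a holomorphic
function of $\Phi$.

In (a), a holomorphic coordinate $v$ on the curve satisfies
$z_{\vbar}=A\overline{z_v}$. So $z$ is a holomorphic function of such a
$\Phi$, which we take as the new coordinate. In (b), take
$b=-A\overline{z_u}/z_u$. Then $(z,w)\circ\Phi^{-1}$ is $J$-holomorphic
and locally $L^p_1$ for some $p>2$, so it is smooth. In (c), a
subsequence of the maps $\Phi_n^{\pm1}$ converges locally uniformly.
Uniform convergence of $J$-holomorphic maps implies smooth convergence.
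\end{proof}

\section{Generic behavior}
\label{sec:generic}

\begin{lemma}
\label{lem:immersed}
A connected unobstructed curve $u$ of index at most $2$ that does not
cover an $\R$-invariant cylinder is immersed.
\end{lemma}

\begin{proof}
The normal bundle and normal operator $D_u$ extend over the zeroes of
$du$. By \cite[Thm.\ 3]{wauto}, an unobstructed curve has index
$2Z(du)+\dim\Ker D_u$, where $Z(du)$ counts these zeroes. The normal
part of $\partial_s$ is a nonzero element of $\Ker D_u$. Hence
$Z(du)=0$.
\end{proof}

\begin{proposition}
\label{prop:generic}
For generic $J$, every connected simple index $1$ curve has the
property that, for each embedded Reeb orbit, the asymptotic
eigenfunctions of its ends at covers of that orbit satisfy
\eqref{eqn:adm}.
\end{proposition}

\begin{proof}
The pairs $(J,u)$, with $u$ such a curve taken modulo $\R$ and
unobstructed, form a second countable space. By the implicit function
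theorem it is covered by countably many continuous families
$J\mapsto u(J)$, each defined on an open set. It is enough to show that
in each family, \eqref{eqn:adm} holds on an open dense set.

\emph{Step 1.} The dimensions of the relevant eigenspaces $\mc{B}_i$
are upper semicontinuous in $J$, so they are locally constant on an
open dense set. On that set the eigenvalues and spectral projections
vary continuously. The constants in Lemma~\ref{lem:local} are locally
uniform, so \eqref{eqn:gamma} shows that the $\gamma_i$ vary
continuously as well. Thus \eqref{eqn:adm} is an open condition there.

\emph{Step 2.} To prove density, fix $J$ and $u=u(J)$. On an open dense
set of points of $u$, the projection to $Y$ is an immersion transverse
to the Reeb field, and the image point has no other preimage and lies
on no asymptotic orbit \cite{hwz3,dragnev}. Choose such a point where
$u$ is not tangent to $\xi$. A small ball in $Y$ about its image pulls
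back to a disc in $u$. A variation $\dot J$ of $J|_\xi$ in this ball
contributes to the linearized equation a constant multiple of the
composition
\[
Tu\longrightarrow\xi\stackrel{\dot J}{\longrightarrow}\xi
\longrightarrow N_u.
\]
The outer maps are isomorphisms, so every smooth $(0,1)$-form supported
in the disc occurs.

Let $X^k$ denote the $C^{k,1/2}$ space with weight
$e^{(|E_i|+\kappa)|s|}$ on each end $i$ of $u$, where $E_i$ is the
eigenvalue in \eqref{eqn:asym}. For small $\kappa$ the operator
$D_u:X^1\to X^0$ is Fredholm. By unique continuation for its adjoint,
its cokernel is spanned by finitely many of the variations above.
Integrate these to a family $J_x$.

For $\gamma'\in\bigoplus_i\mc{B}_i$ and $\psi\in X^1$, consider the
equation for the graph of $\psi+\sum_i\chi_ie^{-E_is}\gamma_i'$ to be
$J_x$-holomorphic, where $\chi_i$ is a cutoff function on end $i$. It
is a smooth equation with values in $X^0$, because $\partial_s+L$ kills
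$e^{-E_is}\gamma_i'$ and the quadratic terms are $O(e^{-2|E_is|})$. Its
derivative in $(x,\psi)$ is onto. So it has a small solution for each
small $\gamma'$, and the resulting curve has asymptotic eigenfunctions
$\gamma+\gamma'$. This proves density, since \eqref{eqn:adm} fails only
on finitely many proper linear subspaces.
\end{proof}

From now on $J$ is fixed, all simple curves are unobstructed, and
$\gamma$ is admissible.

\section{The linear equation on branched covers}
\label{sec:covers}

\subsection{Limits of covers}

By an \emph{index zero cover} we now mean a connected genus zero cover
of $\R\times S^1$ whose signed multiplicities satisfy \eqref{eqn:one}.
Any nonempty list of nonzero integers with sum zero has
$\sum\ceil{m\theta}\ge1$, since $\theta$ is irrational. This has two
consequences for a list satisfying \eqref{eqn:one}. First, no proper
nonempty sublist has sum zero. Second, if we divide the list into two
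or more groups and replace each group by its sum, then \eqref{eqn:one}
still holds, because $\ceil{\cdot}$ is subadditive.

If $N\ge3$, let $H_i\subset\Sigma$ be the largest open unramified
half-cylinder at end $i$. The marking identifies it with
$\{\pm s>\pm s_i\}\times\R/2\pi a_i\Z$ for some number $s_i$, and its
boundary contains a ramification point. The $H_i$ are disjoint. The
functions $s_i$ are continuous on $\mc{M}$, since both closed
unramified half-cylinders and ramification points persist under small
deformations. If $N=2$, then $\mc{M}$ is a finite set of cylinders, and
we put $s_i=0$.

Given $x\in\Sigma$, choose a coordinate $u$ on the Riemann sphere
$\overline\Sigma$ such that $u(x)=\infty$ and the punctures $u_i$
satisfy $u_1=0$ and $\max|u_i|=1$. Then
\begin{equation}
\label{eqn:rational}
e^z=e^{z(x)}\prod_i(u-u_i)^{-m_i}.
\end{equation}
Take a sequence of pairs $(\Sigma_n,x_n)$ with $s(x_n)$ bounded. After
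passing to a subsequence, $z(x_n)$ and the punctures converge. The
punctures fall into at least two clusters, and each cluster has nonzero
total multiplicity. So \eqref{eqn:rational} converges, locally
uniformly on the complement $\Sigma_\infty$ of the limit points, and
\emph{the limit is again an index zero cover}. We call it the limit of
$(\Sigma_n,x_n)$.

\begin{lemma}
\label{lem:limit}
(a) Each point of each $\Sigma\in\mc{M}$ is the center of a holomorphic
coordinate disc $\{|v|<1\}$ on which $|z_v|\le c$ and
$\int|z_v|^2\ge1/c$.

(b) Suppose the $x_n$ above are ramification points. Then
$\Sigma_\infty$ has at least three ends. After passing to a
subsequence, each $i$ is of one of two kinds. Either $H_i$ eventually
misses every compact subset of $\Sigma_\infty$; or $i$
\emph{survives}, meaning that $s_i$ converges and the parametrizations
of $H_i$ converge to a parametrization of an end of $\Sigma_\infty$.
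Different surviving indices give different ends.

(c) $\mc{M}_R$ is compact.
\end{lemma}

\begin{proof}
(a) Take $v=2/u$. The resulting functions $z-z(x)$ form a precompact
family with no constant limit.

(b) The limit is ramified at $\infty$, so it is not a cylinder. If the
flat distance from $x_n$ to $H_i$ tends to infinity, we are in the
first case. Otherwise we may assume that it is bounded, and then $s_i$
is bounded since $x_n\notin H_i$. Paths of bounded length starting at
$x_n$ stay in a compact subset of $\Sigma_\infty$, because $|s|$ is
large on small circles about the limit punctures. By the theorems of
Montel and Hurwitz, the parametrizations subconverge to embeddings with
disjoint images. These commute with the projections to $\R\times S^1$,
so they parametrize ends.

(c) Let $N\ge3$ and $\Sigma_n\in\mc{M}_R$. The part $|s|\le R+1$ of
$\Sigma_n$ is connected. Its diameter is bounded, because the degree of
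the cover is fixed and each unit ball has area at least $\pi$. Thus
every $i$ survives, no punctures collide, and the markings converge.
\end{proof}

The next lemma is the only use of hypothesis (iv).

\begin{lemma}
\label{lem:outer}
If $N\ge3$, then the highest ramification point lies at level $s_i$ for
some active $i>0$, and the lowest at level $s_i$ for some active $i<0$.
\end{lemma}

\begin{proof}
Cut $\Sigma$ just below the highest critical level $s_*$. Take a
component of the upper part that contains a ramification point, and
complete it with half-cylinders. Its multiplicities come from grouping
those of $\Sigma$, so it is an index zero cover. Its positive and
negative multiplicities form different partitions, for otherwise
\eqref{eqn:one} would make it a cylinder. If all its positive ends were
inactive, then adding cylinders for the other inactive $i>0$ would
contradict (iv). So one of them is active, and it has $s_i=s_*$. The
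other assertion is symmetric.
\end{proof}

(In \cite[Def.\ 7.1]{ht2} the inactive ends are counted as part of
$C_0$. By Lemma~\ref{lem:outer} they are unramified beyond the cutting
levels, so that definition agrees with Definition~\ref{def:G}.)

\subsection{Two properties of $D_\Sigma$}

Put $\|\psi\|^2=\int(|\psi|^2+|\nabla\psi|^2)$, in the flat metric.

\begin{lemma}
\label{lem:energy}
For all $\Sigma\in\mc{M}$ and $\psi\in L^2_1(\Sigma)$, we have
$\|\psi\|\le c\|D_\Sigma\psi\|_2$. Moreover
$\|\psi\|_{L^2_1(\mathbb{D})}\le c\|\psi\|$ on each disc of
Lemma~\ref{lem:limit}(a), where the left side is computed in the
coordinate $v$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is smooth with compact support. Then
\[
2\langle\psi_s,L\psi\rangle\,ds\wedge dt
=d\big(\langle\psi,i\,d\psi\rangle+\langle\psi,S\psi\rangle\,dt\big),
\]
and the $1$-form on the right is smooth on all of $\Sigma$. By Stokes'
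theorem,
\[
\|\psi_s+L\psi\|_2^2=\|\psi_s\|_2^2+\|L\psi\|_2^2.
\]
A regular level set of $s$ is a union of circles covering $S^1$ with
bounded degree, and $L:L^2_1\to L^2$ is invertible on each. Integrating
over $s$ gives the first claim.

For the second, the Dirichlet integral is conformally invariant. So the
Poincar\'e inequality bounds $\psi-\psi_0$, where $\psi_0$ is the mean
over the disc. Also
$|\psi_0|\,\|z_v\|_2\le\|\psi z_v\|_2+c\|\psi-\psi_0\|_2\le c\|\psi\|$.
\end{proof}

We recall the winding bounds of \cite[\S3]{hwz2}. An eigenfunction of
$L$ on $\R/2\pi a\Z$ has no zeroes. If the eigenvalue is positive, the
winding number is at most $\floor{a\theta}$. If it is negative, the
winding number is at least $\ceil{a\theta}$. Equality holds for the
eigenvalue nearest to zero on each side. For any index zero cover,
define $E_i$ and $\mc{B}_i$ from the signs and multiplicities of its
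ends, as in \S\ref{sec:statement}.

\begin{lemma}
\label{lem:wind}
Let $D_\Sigma w=0$ on an index zero cover. Suppose that on each end,
$w-e^{-E_is}\gamma_i'$ is square integrable for some
$\gamma_i'\in\mc{B}_i$. If two of the $\gamma_i'$ vanish, then $w=0$.
\end{lemma}

\begin{proof}
Suppose $w\ne0$. Far out on each end, $w$ is dominated by the first
nonzero term of its eigenfunction expansion. With the boundary
orientation, its winding number on end $i$ is therefore
$\ceil{m_i\theta}$ if $\gamma_i'\ne0$, and at most $\ceil{m_i\theta}-1$
if $\gamma_i'=0$. By \eqref{eqn:one}, the algebraic number of zeroes of
$w$ is at most $1-2$. But all zeroes count positively, by the
similarity principle.
\end{proof}

\subsection{Approximate zeroes of the linearized section}

Let $\Sigma\in\mc{M}_{R-r}$ with $r$ large. On $H_i$ define the
\emph{depth} $d_i=R\mp s$, so that $H_i=\{d_i<T_i\}$, where
\[
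T_i=R\mp s_i\ge r.
\]
Choose a cutoff function $\beta_i$ on $H_i$, depending only on $s$,
that is $1$ for $d_i\le T_i-3$ and $0$ for $d_i\ge T_i-1$. We take it
to be a translate of a fixed function by a smooth approximation of
$s_i$, so that it depends smoothly on $\Sigma$. Define
\[
g=\sum_{i\text{ active}}\beta_i\,e^{-E_i(s\mp R)}\gamma_i,
\qquad
\mu=\max_{i\text{ active}}e^{-|E_i|T_i}.
\]
Then $D_\Sigma g$ is supported where some $d\beta_i\ne0$, and
$|D_\Sigma g|\le c\mu$. If $D_\Sigma^*\sigma=0$, then
$\partial_s\sigma_i=L\sigma_i$, so the inner product of
$\sigma_i(s,\cdot)$ with $e^{-E_i(s\mp R)}\gamma_i$ does not depend on
$s$. Since $\int\partial_s\beta_i\,ds=\pm1$, we get, up to a positive
constant factor,
\begin{equation}
\label{eqn:class}
\mf{s}_0(\Sigma)=[D_\Sigma g]\in\Coker D_\Sigma.
\end{equation}

The following proposition is the heart of the proof.

\begin{proposition}
\label{prop:key}
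There is $\kappa_0\in(0,1)$ with the following property. Suppose that
$r\ge1/\kappa_0$, $\Sigma\in\mc{M}_{R-r}$, and
\[
\|D_\Sigma(g+\psi)\|_2\le\kappa_0\mu
\]
for some $\psi\in L^2_1(\Sigma)$. Then $T_i\ge\kappa_0R$ for every
active $i$. Consequently $\Sigma\in\mc{M}_{(1-\kappa_0)R}$ and
$\mu\le e^{-R/c}$.
\end{proposition}

\begin{proof}
The last sentence follows from Lemma~\ref{lem:outer}, and the case
$N=2$ is trivial. Suppose the proposition fails with $\kappa_0=1/n$ for
every $n$. We drop $n$ from the notation and pass to subsequences
freely. The proof has three steps.

\emph{Step 1. Rescaling.} We may assume that the maximum defining $\mu$
is attained at a fixed index $j$, and by symmetry that $j>0$. Put
$T=T_j$ and $E=E_j<0$. Then $T\to\infty$. Also $T/R\to0$, because
$|E|T$ is the smallest of the numbers $|E_i|T_i$ with $i$ active.

Let $x$ be a ramification point on $\partial H_j$. Translate so that
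$s(x)=0$, and let $\Sigma_\infty$ be the limit of $(\Sigma,x)$. The
index $j$ survives. For active $i$, we now have
$g/\mu=c_i\beta_ie^{-E_is}\gamma_i$ on $H_i$, where
\[
c_i=e^{(|E|-|E_i|)T}\quad(i>0),\qquad
c_i=e^{|E|T-E_i(2R-T)}\quad(i<0).
\]
If $i<0$, then $c_i\to0$. If $i>0$ survives, then $T_i-T$ is bounded,
so $c_i$ is bounded by the definition of $\mu$. Hence either $E_i=E$
and $c_i=1$, or $c_i\to0$. Let $I$ be the set of surviving active $i>0$
with $E_i=E$. It contains $j$.

By Lemma~\ref{lem:energy}, $\|\psi\|\le c\mu$, and $\psi/\mu$ converges
weakly in $L^2_{1,\rm loc}$ to a square integrable function on
$\Sigma_\infty$. Thus $(g+\psi)/\mu$ converges to a solution of
$D_{\Sigma_\infty}w=0$. On the end $i\in I$, the difference
$w-e^{-Es}\gamma_i$ is square integrable. On every other end, $w$
itself is square integrable.

\emph{Step 2. The shape of the limit.} Since $\gamma_j\ne0$, we have
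$w\ne0$. By Lemma~\ref{lem:wind}, at most one end of $\Sigma_\infty$
lies outside $I$. So there is exactly one negative end, and $I$ is the
set of all positive ends. There are at least three ends, so
$|I|\ge2$.

\emph{Step 3. The contradiction.} The monodromy over $[0,2\pi]$ of the
ordinary differential equation $L\gamma=E\gamma$ lies in
$\mathrm{SL}_2(\R)$. If such a matrix has a nonzero periodic vector,
then it is conjugate to a rotation or is $\pm$ a unipotent matrix. In
either case all its nonzero periodic vectors have the same minimal
period $k$. Hence $k$ divides $a_i$ for all $i\in I$, and $\gamma_j$
has period $2\pi k$.

The loops around the positive ends generate $H_1(\Sigma_\infty)$. So
$t$ lifts to a map $\tilde t:\Sigma_\infty\to\R/2\pi k\Z$, which we
choose to agree with the marking on end $j$. The function
\[
w'=e^{-Es}\gamma_j(\tilde t)
\]
solves $D_{\Sigma_\infty}w'=0$ and decays on the negative end. The
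difference $w-w'$ is square integrable on that end and on end $j$. By
Lemma~\ref{lem:wind}, $w=w'$. Thus for each $i\in I$, the function
$\gamma_i$ is a shift of $\gamma_j$ by a multiple of $2\pi$. Since
$|I|\ge2$, this contradicts \eqref{eqn:adm}.
\end{proof}

\section{Deforming to the linearized section}
\label{sec:deform}

Constants are chosen in the following order: $\varepsilon$ small, $r$
large, $R$ large.

\subsection{The homotopy}
\label{sec:homotopy}

Normalize $U_\pm$ by a translation so that its part $\pm s\le0$
consists of the ends labeled by $i$, and lies so far out that $z$ is
holomorphic there. (This changes \eqref{eqn:s0} only by a shift of $R$
and a translation of $\Sigma$.) Choose a bump function $\chi$ on the
part $\pm s>0$ of $u_\pm$ such that the functional
\[
\ell_\pm(\psi)=\int\chi\langle\psi,\nu_\pm\rangle
\]
satisfies $\ell_\pm(\nu_\pm)=1$. Then $D_\pm$ is invertible on
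$\Ker\ell_\pm$. Write $\ell=(\ell_-,\ell_+)$.

Now translate $U_\pm$ by $\pm R$. Its end $i$ becomes the graph of a
function $\eta_i$ over $d_i\ge0$, which is zero for inactive $i$. Given
$\Sigma\in\mc{M}_{R-r}$, use the markings to form the surface
\[
C_\Sigma=U_-|_{s\le-R}\ \cup\ \Sigma|_{|s|\le R}\ \cup\ U_+|_{s\ge R}.
\]
The normal bundles of $U_\pm$ and the trivial bundle over $\Sigma$ fit
together over $C_\Sigma$. Put $\eta=\sum_i\beta_i\eta_i$. A small
section $\psi_C$ determines a surface in $\R\times Y$, namely the graph
of $\psi_C$ over $U_\pm$ and the graph of $\eta+\psi_C$ over $\Sigma$.
The expressions $\mc{E}_\pm(\psi_C)$ and $\mc{E}(\eta+\psi_C)$ fit
together to give an equation $\mc{E}_\Sigma(\psi_C)=0$ for this surface
to be $J$-holomorphic.

In forming $C_\Sigma$ we discarded two half-cylinders for each $i$.
Join them into a cylinder $\R\times\R/2\pi a_i\Z$, and let $Z$ be the
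union of these cylinders. The operator
$D_Z=\frac12(\partial_s+L)\,d\zbar$ on $Z$ is invertible. Put
\[
\widehat\Sigma=U_-\sqcup\Sigma\sqcup U_+,\qquad
\widehat D=D_-\oplus D_\Sigma\oplus D_+.
\]
The annulus $\mc{A}_i=\{r/4\le d_i\le r/2\}$ occurs in each of $U_\pm$,
$\Sigma$, $C_\Sigma$ and $Z$. Choose a function $\vartheta$ of $d_i$
that increases from $0$ to $\pi/2$ across $\mc{A}_i$, with
$|\vartheta'|\le c/r$. For a section $\psi=(\psi_-,\psi_\Sigma,\psi_+)$
over $\widehat\Sigma$, define on $\mc{A}_i$
\[
\psi_C=\cos\vartheta\,\psi_\pm+\sin\vartheta\,\psi_\Sigma,\qquad
\psi_Z=-\sin\vartheta\,\psi_\pm+\cos\vartheta\,\psi_\Sigma.
\]
Off the annuli the same formulas make sense with $\vartheta=0$ or
$\pi/2$. They define an isomorphism $W\psi=(\psi_C,\psi_Z)$ from
sections over $\widehat\Sigma$ to sections over $C_\Sigma\sqcup Z$, and
likewise for $(0,1)$-forms. On $\mc{A}_i$ we regard $\psi$ as the
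$\C^2$-valued function $(\psi_\pm,\psi_\Sigma)$. Then $W$ preserves
pointwise norms.

Let $\mc{X}$ be the kernel of $\ell$ in $L^4_1(\widehat\Sigma)$. For
$\psi\in\mc{X}$ and $\tau\in[0,1]$, define $L^4$ forms on
$\widehat\Sigma$ by
\begin{align*}
\mc{F}_0(\Sigma,\psi)&=\widehat D\psi+D_\Sigma g,\\
\mc{F}_1(\Sigma,\psi)&=W^{-1}\big(\mc{E}_\Sigma(\psi_C),\,D_Z\psi_Z\big),\\
\mc{F}_\tau&=(1-\tau)\mc{F}_0+\tau\mc{F}_1.
\end{align*}
For $\tau>0$ we need $\|\psi\|_\infty$ to be small. The equation
$\mc{F}_1=0$ says exactly that $\mc{E}_\Sigma(\psi_C)=0$ and
$\psi_Z=0$.

\begin{lemma}
\label{lem:diff}
We have $\mc{F}_1-\mc{F}_0=f+\mc{R}(\psi)$, where $f$ is supported
where some $d\beta_i\ne0$, and
\[
|f|\le c\mu/r,\qquad
|\mc{R}(\psi)|\le c\,(r^{-1}+\|\psi\|_\infty)(|\psi|+|\nabla\psi|).
\]
\end{lemma}

\begin{proof}
Let $f$ be the value at $\psi=0$. It vanishes where the $\beta_i$ are
locally constant. Elsewhere $f=D_\Sigma(\eta-g)+Q(\eta)$, which is at
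most $ce^{-\kappa r}\mu$ by \eqref{eqn:asym}.

The remainder has three sources. The commutator of $W$ with
$\partial_s+L$ is of order zero and size $O(1/r)$. At depth at least
$r/4$, the functions $\eta_i$ and their derivatives are $O(e^{-r/c})$,
and so are the coefficients of $D_\pm-D_Z$. Finally, there are the
nonlinear terms, which are bounded by \eqref{eqn:Q} and
\eqref{eqn:Qpm}.
\end{proof}

\subsection{Compactness}

Call the part $|s|\le R-3r/4$ of $\Sigma$ the \emph{middle}. Its
complement in $\widehat\Sigma$ does not depend on $\Sigma$. In this
complement choose a compact subsurface $K$ whose interior contains the
annuli and meets every component of $U_\pm$. Let $\mc{P}$ be a
separable Banach space of smooth $(0,1)$-forms supported in $K$, which
embeds continuously in $C^\infty$ and is dense in $L^4(K)$. For
$\mf{p}\in\mc{P}$ define
\[
\mc{Z}(\mf{p})=\big\{(\tau,\Sigma,\psi)\ \big|\ \Sigma\in\mc{M}_{R-r},\
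\|\psi\|_\infty\le\varepsilon,\ \mc{F}_\tau(\Sigma,\psi)=\mf{p}\big\}.
\]
We always take $\mf{p}$ so small that
$\|\mf{p}\|_2+\|\mf{p}\|_\infty\le\mu/r$ for all
$\Sigma\in\mc{M}_{R-r}$.

\begin{lemma}
\label{lem:apriori}
Every element of $\mc{Z}(\mf{p})$ satisfies
\[
\Sigma\in\mc{M}_{(1-\kappa_0)R},\qquad\|\psi\|_\infty\le ce^{-R/c}.
\]
When $\tau=0$, this holds without assuming
$\|\psi\|_\infty\le\varepsilon$.
\end{lemma}

\begin{proof}
The equation reads
\begin{equation}
\label{eqn:rewrite}
\widehat D\psi+D_\Sigma g=\mf{p}-\tau f-\tau\mc{R}(\psi).
\end{equation}
By Lemma~\ref{lem:local}(b), $\psi$ decays exponentially, so $\|\psi\|$
is finite. Lemmas~\ref{lem:energy} and \ref{lem:diff}, together with
the invertibility of $D_\pm$ on $\Ker\ell_\pm$, give
\[
\|\psi\|\le c\|\widehat D\psi\|_2\le
c\mu+c(r^{-1}+\varepsilon)\|\psi\|.
\]
Hence $\|\psi\|\le c\mu$. Cover the middle by the discs of
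Lemma~\ref{lem:limit}(a), and the rest of $\widehat\Sigma$ by discs of
a fixed size. On each disc, \eqref{eqn:rewrite} gives
$|\dbar\psi|\le k_0|\nabla\psi|+c(|\psi|+\mu)$. By
Lemma~\ref{lem:energy} and the embedding $L^2_1\subset L^4$, the $L^4$
norm of $\psi$ on the disc is at most $c\mu$. So
Lemma~\ref{lem:local}(a) gives $\|\psi\|_\infty\le c\mu$.

Putting both bounds back into \eqref{eqn:rewrite}, we find
\[
\|D_\Sigma(g+\psi_\Sigma)\|_2\le c(r^{-1}+\mu)\mu.
\]
Since $\mu\le e^{-r/c}$, this is at most $\kappa_0\mu$ for large $r$.
Now apply Proposition~\ref{prop:key}. The bound by $\varepsilon$ was
used only to control $\tau\mc{R}(\psi)$.
\end{proof}

In particular, for large $R$ both inequalities in the definition of
$\mc{Z}(\mf{p})$ hold strictly.

\begin{lemma}
\label{lem:compact}
Fix $R$, and let $\mf{p}_n\to\mf{p}$. Any sequence
$(\tau_n,\Sigma_n,\psi_n)\in\mc{Z}(\mf{p}_n)$ has a subsequence that
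converges to an element of $\mc{Z}(\mf{p})$, with $\psi_n$ converging
in $L^4_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit}(c) we may assume that $\tau_n$ and $\Sigma_n$
converge. Identify the surfaces by any smooth local trivialization of
the family that respects $(s,t)$ outside the middle. By
Lemma~\ref{lem:local}, the $\psi_n$ are locally bounded in $L^4_1$ and
decay uniformly exponentially. So a subsequence converges uniformly,
and weakly in $L^4_1$, to some $\psi$.

In local coordinates the equations are
$\dbar\psi_n+A_n\nabla\psi_n=B_n$ with $|A_n|\le k_0$. The coefficients
converge boundedly and almost everywhere to the coefficients
$A_\infty,B_\infty$ for $\psi$. Hence $\psi$ is a solution. Moreover
\[
|\dbar(\psi_n-\psi)|\le k_0|\nabla(\psi_n-\psi)|
+|A_n-A_\infty||\nabla\psi|+|B_n-B_\infty|,
\]
so Lemma~\ref{lem:local}(a) and dominated convergence give strong
convergence.
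\end{proof}

\subsection{The cobordism}
\label{sec:cobordism}

Stratify $\mc{M}$ by the number $k\le N-2$ of distinct ramification
points. The images of these points in $\R\times S^1$ are holomorphic
local coordinates on the stratum. Explicitly, the covers in the stratum
near $\Sigma$ are obtained by keeping the surface and replacing $z$ by
\begin{equation}
\label{eqn:chart}
z+\sum_p x_p\chi_p,\qquad x\in\C^k,
\end{equation}
where $\chi_p$ is a bump function equal to $1$ near the ramification
point $p$. We identify $(0,1)$-forms for different $x$ by their
coefficients with respect to $d\zbar$. Near $p$, the complex structure
and the discontinuous factor $\overline{z_u}/z_u$ do not depend on $x$.
Therefore, in this chart, $\mc{F}_\tau(\Sigma,\psi)$ is a smooth map of
$(\tau,x,\psi)$ into $L^4$. Solutions are smooth away from the
ramification points. A change of chart reparametrizes the surface in a
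way that is independent of $x$ near these points, so the charts are
compatible on solution sets.

Let $\mc{L}:\C^k\oplus\mc{X}\to L^4$ be the derivative in $(x,\psi)$ at
a solution. Its restriction to $\mc{X}$ has the local form
\begin{equation}
\label{eqn:class2}
\zeta\longmapsto\dbar\zeta+A'\nabla\zeta+B'\zeta,\qquad
|A'|\le k_0,\quad B'\in L^4_{\rm loc},
\end{equation}
and it is asymptotic to $\widehat D$ on the ends. Operators with these
properties form a convex set containing $\widehat D$. They are
semi-Fredholm by Lemma~\ref{lem:local}(a) and nondegeneracy, so they
are Fredholm of index $4-2N$. Thus $\mc{L}$ has index $2k-2(N-2)$.

On the top stratum $k=N-2$, orient $\det\mc{L}$ as follows. Join
$\mc{L}$ by a straight line to the operator
$(x,\zeta)\mapsto\widehat D\zeta$. The kernel $T_\Sigma\mc{M}$ and
cokernel $\Coker D_\Sigma$ of the latter are oriented. This gives a
sign $\sgn\mc{L}$ whenever $\mc{L}$ is invertible. We normalize it so
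that if $\mc{L}|_{\mc{X}}=\widehat D$, then $\sgn\mc{L}$ is the sign of
the induced map $T_\Sigma\mc{M}\to\Coker D_\Sigma$.

\begin{proposition}
\label{prop:cobordism}
For generic small $\mf{p}$, the set $\mc{Z}(\mf{p})$ has finitely many
points with $\tau=1$. They lie over the top stratum, $\mc{L}$ is
invertible at each, and
\[
\sum_{\tau=1}\sgn\mc{L}=\#\mf{s}_0^{-1}(0).
\]
\end{proposition}

\begin{proof}
At any solution, $\mc{P}$ spans the cokernel of $\mc{L}|_{\mc{X}}$.
Indeed, an element of $L^{4/3}$ that annihilates both $\mc{P}$ and the
image vanishes on $K$. Off the annuli and the ramification points, it
solves a scalar equation of Cauchy--Riemann type with smooth
coefficients. Each component of that region meets the interior of $K$,
so the element is zero by unique continuation.

By the Sard--Smale theorem, for generic $\mf{p}$ the part of
$\mc{Z}(\mf{p})$ over each stratum is cut out transversely, also at
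$\tau=0$ and $\tau=1$. Its dimension is $1+2k-2(N-2)$, so it is empty
unless $k=N-2$. By Lemmas~\ref{lem:apriori} and \ref{lem:compact},
$\mc{Z}(\mf{p})$ is then a compact $1$-manifold whose boundary lies at
$\tau=0,1$. It is oriented by $\det\mc{L}$. Hence the sums of
$\sgn\mc{L}$ at $\tau=0$ and at $\tau=1$ agree.

At $\tau=0$, the components $\psi_\pm$ are uniquely determined. The
remaining equation $D_\Sigma(g+\psi_\Sigma)=\mf{p}|_\Sigma$ is solvable
exactly when $[D_\Sigma g]=[\mf{p}|_\Sigma]$ in $\Coker D_\Sigma$. The
solution is then unique, and has $\|\psi\|_\infty<\varepsilon$ by
Lemma~\ref{lem:apriori}. By \eqref{eqn:class}, the points with $\tau=0$
are therefore the zeroes of a small perturbation of $\mf{s}_0$. The
derivative of the perturbed section at a zero is the map
$T_\Sigma\mc{M}\to\Coker D_\Sigma$ induced by $\mc{L}$, so the signs
agree as well.
\end{proof}

\section{Counting ends of the index 2 moduli space}
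\label{sec:signs}

\subsection{The solutions of $\mc{F}_1=0$}

Take $\delta$ small compared with $\varepsilon$ and $1/r$. Each
component of a curve $C\in\mc{G}_\delta$ contains a piece close to
$u_+$ or $u_-$, and near a generic point of $u_\pm$ that piece is the
only sheet of $C$. So $C$ is simple and unobstructed. Each component
has index at least $1$, hence at most $2$, so $C$ is immersed by
Lemma~\ref{lem:immersed}.

\begin{lemma}
\label{lem:slice}
For small $\delta$, the following hold.

(a) For $C\in\mc{G}_\delta$, there is a unique small adjustment of the
numbers $R_\pm$ in Definition~\ref{def:G} that makes
$\ell_\pm(\psi_\pm)=0$. The resulting $R_\pm$ and $\psi_\pm$ depend
only on $C$. The functions $R_\pm$ are smooth, and on $\Ker D_C$ the
differential $dR_\pm$ is a positive multiple of $\ell_\pm$.

(b) For all large $R$, taking graphs gives a bijection from the points
of $\mc{Z}(0)$ with $\tau=1$ to the curves $C\in\mc{G}_\delta$ with
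$R_\pm=\pm R$. These curves lie in $\mc{G}_{\delta/2}$.
\end{lemma}

\begin{proof}
(a) By elliptic regularity, $\psi_\pm$ is $C^1$-small on the support of
$\ell_\pm$. The derivative of $\ell_\pm(\psi_\pm)$ with respect to
$R_\pm$ is $-\ell_\pm(\nu_C)$, where $\nu_C$ is the normal part of
$\partial_s$ along $C$. This is close to $-1$. The implicit function
theorem gives the adjustment, which is $O(\delta)$, and the formula
$dR_\pm=\ell_\pm/\ell_\pm(\nu_C)$.

It remains to see that two decompositions of one curve are close. Let
$C_n\in\mc{G}_{\delta_n}$ with $\delta_n\to0$. Translates of $C_n$ by
$-h_n$ converge locally into $\R$-invariant cylinders, unless
$h_n-R_+$ or $h_n-R_-$ has a bounded subsequence. Since
$R_+-R_-\to\infty$, the values of $R_\pm$ for two decompositions differ
by bounded amounts. Any limit of the difference is a translation
preserving $u_\pm$, so it is zero. The two identifications of a piece
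of $C_n$ with a piece of $u_\pm$ are then close too, because a simple
curve has no automorphisms.

(b) A solution gives a $J$-holomorphic curve by
Lemma~\ref{lem:neck}(b). It has index $2$ by additivity of the index.
By Lemma~\ref{lem:apriori} and the decay of the $\eta_i$, it lies in
$\mc{G}_{\delta/2}$ when $R$ is large. By (a), it has $R_\pm=\pm R$.

Conversely, let $C\in\mc{G}_\delta$ have $R_\pm=\pm R$. Every component
of $C_0$ has boundary, and its signed boundary multiplicities sum to
zero. Thus $C_0$ is connected, by the first remark in
\S\ref{sec:covers}. Additivity of the index gives
$\chi(C_0)=\sum_i(2\ceil{m_i\theta}-1)=2-N$, so $C_0$ has genus zero.
By Lemma~\ref{lem:neck}(a) it is a branched cover of a finite cylinder.
Adding half-cylinders gives $\Sigma\in\mc{M}_{R-r}$, whose active ends
are marked by $u_\pm$ and whose inactive ends are marked by $C$. Then
$C$ is the graph of a unique $L^4_1$ section $\psi_C$ over $C_\Sigma$,
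with $\ell(\psi_C)=0$ and $\|\psi_C\|_\infty\le c\delta$. Put
$\psi=W^{-1}(\psi_C,0)$. By (a), this is inverse to taking graphs.
\end{proof}

The function $\rho=(R_+-R_-)/2$ is smooth on the $1$-manifold
$\mc{G}_\delta/\R$. Fix a large regular value $R$. The level set
$\rho^{-1}(R)$ is compact by Lemmas~\ref{lem:slice}(b),
\ref{lem:compact} and \ref{lem:neck}(c), so it is finite. The open set
$\mc{U}=\{\rho>R\}$ contains $\mc{G}_{\delta'}/\R$ for small $\delta'$.
It lies in $\mc{G}_{\delta/2}/\R$, so its closure in the moduli space
stays inside $\mc{G}_\delta/\R$ and has boundary $\rho^{-1}(R)$.

We may therefore use $\mc{U}$ in Definition~\ref{def:G}. A point
$C\in\rho^{-1}(R)$ contributes $+1$ when $\rho$ increases in the
positive direction there. If $(\nu_C,\zeta)$ is an oriented basis of
$\Ker D_C$, then the determinant of $(dR_-,dR_+)$ in this basis is
$2\,d\rho(\zeta)$. So by Lemma~\ref{lem:slice}(a),
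\begin{equation}
\label{eqn:count}
\#G(U_+,U_-)=\sum_{C\in\rho^{-1}(R)}\epsilon(D_C),\qquad
\epsilon(D):=\sgn\det\big(\ell:\Ker D\to\R^2\big).
\end{equation}
In particular, each $D_C$ is invertible on $\Ker\ell$.

\subsection{Comparing the signs}

A path of Fredholm operators with invertible endpoints has a
\emph{parity}. It is $+1$ if continuation along the path matches the
tautological orientations of the determinant lines at the endpoints,
and $-1$ otherwise.

\begin{proposition}
\label{prop:sign}
For generic small $\mf{p}$, the points of $\mc{Z}(\mf{p})$ with
$\tau=1$ are in bijection with the curves $C\in\rho^{-1}(R)$, and at
corresponding points
\[
\sgn\mc{L}=\epsilon(U_+)\,\epsilon(U_-)\,\epsilon(D_C).
\]
\end{proposition}

\begin{proof}
The proof has four steps.

\emph{Step 1. The bijection.} Let $C\in\rho^{-1}(R)$, translated so
that $R_\pm=\pm R$. Since $C$ is immersed, it has an exponential map
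with $J$-holomorphic fibers that agree, outside the middle, with the
fibers already in use. Write $W\mf{p}=(\mf{p}_C,\mf{p}_Z)$. The
equation $D_Z\psi_Z=\mf{p}_Z$ has a unique solution. The remaining
equation asks the surface to be $J$-holomorphic in the middle, and
perturbs the graph equation by $\mf{p}_C$ elsewhere. By
Lemma~\ref{lem:neck}, for surfaces near $C$ this is an equation for a
normal section of $C$ in $\Ker\ell$. Its linearization at $C$ is the
invertible operator $D_C|_{\Ker\ell}$. So for small $\mf{p}$ there is
exactly one solution $C'$ near $C$. By Lemmas~\ref{lem:compact} and
\ref{lem:neck}(c), every solution arises in this way.

The surface $C'$ is smooth and immersed. The linearization $D_{C'}$ is
a Cauchy--Riemann operator on its normal bundle, and
$\epsilon(D_{C'})=\epsilon(D_C)$ by continuity. Let $\Sigma$ be the
cover underlying $C'$. By Proposition~\ref{prop:cobordism}, it has
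$N-2$ simple ramification points.

\emph{Step 2. The normal bundle.} Let $N_0$ be the line bundle over
$\Sigma$ that is the normal bundle of $C'$ over the middle and is
trivial elsewhere. The class of $\partial_w$ defines a section $\mf{n}$
of $N_0$, which is $1$ outside the middle. We put $\mf{n}=1$ on $U_\pm$
too.

The zeroes of $\mf{n}$ are the ramification points. Let $v$ be a
holomorphic coordinate on $C'$ centered at such a point $p$. Then
$z_{\vbar}=A\overline{z_v}$, and differentiating gives
$|z_{v\vbar}|\le c|z_v|$. So the first nonzero Taylor term of $z_v$ is
holomorphic. Since $z$ has local degree $2$, after rescaling $v$ we get
\[
z=z(p)+v^2+A(p)\vbar^2+O(|v|^3).
\]
Thus the coordinates $v$ on $C'$ and $\sqrt{z-z(p)}$ on $\Sigma$ are
bi-Lipschitz equivalent. They define the same spaces $L^4$ and $L^4_1$.
Next, $\mf{n}$ is a nonvanishing multiple of
$(dz-A\,d\zbar)(\partial_v)=(1-|A|^2)z_v$. So in a suitable
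trivialization,
\begin{equation}
\label{eqn:n}
\mf{n}=v+O(|v|^2).
\end{equation}
In particular, $N_0$ has relative degree $N-2$. Finally, $dz$
identifies $(N_0)_p$ with $\C$, preserving orientation because $|A|<1$.
This gives an oriented isomorphism
\begin{equation}
\label{eqn:TM}
T_\Sigma\mc{M}\cong\bigoplus_p(N_0)_p.
\end{equation}

\emph{Step 3. A path of normal operators.} Let $D_0$ be a
Cauchy--Riemann operator on $N_0$ that equals $D_{C'}$ on the middle
and $D_\Sigma$ on the ends. Deform it to a complex linear operator by
changing its zeroth order term, using on the ends our fixed path from
$S$ to $\theta$. Each operator in this deformation has index
$(4-2N)+2(N-2)=0$. Each is injective: as in Lemma~\ref{lem:wind}, a
nonzero kernel element would have at most $(N-2)+(1-N)<0$ zeroes. So
they are all invertible, and by (O2) the coherent orientation of $D_0$
is the tautological one.

We now define operators $P_q$, for $q\in[0,2]$, on sections in
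$\Ker\ell$ over $\widehat\Sigma$, where the bundle over $\Sigma$ is
$N_0$. For $q\in[0,1]$, take the straight line from
\[
P_0=W^{-1}(D_{C'}\oplus D_Z)W\qquad\text{to}\qquad
P_1=D_-\oplus D_0\oplus D_+.
\]
For $q\in[1,2]$, deform $D_0$ as above. We claim that
\begin{equation}
\label{eqn:parity}
\operatorname{parity}(P_q)=\epsilon(U_+)\,\epsilon(U_-)\,\epsilon(D_{C'}).
\end{equation}

The second half of the path consists of invertible operators, so only
the first half matters. Replace $D_{C'}$ by an arbitrary
Cauchy--Riemann operator $D$ on the same bundle with the same
asymptotics. The line $\det(D|_{\Ker\ell})$ has two orientations. One
comes from the coherent orientation of $D$ and the standard orientation
of $\R^2$. The other is continued from $P_1$. When $D|_{\Ker\ell}$ is
invertible, their signs are $\epsilon(D)$ and the parity, respectively.
Both orientations are continuous in $D$, and also under stretching the
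necks. It therefore suffices to compare them for one operator.

Take $D=D_-\#D_0\#D_+$ with very long necks, the annuli $\mc{A}_i$
being long and far out on the ends. Then $W^{-1}(D\oplus D_Z)W$ is
arbitrarily close to the invertible operator $P_1$, so the parity is
$+1$. By (O1), $\Ker D$ has a basis close to $(\nu_-,\nu_+)$ whose sign
is $\epsilon(U_-)\epsilon(U_+)$. In this basis $\ell$ is close to the
identity. This proves \eqref{eqn:parity}.

\emph{Step 4. Division by $\mf{n}$.} In the chart \eqref{eqn:chart}, a
tangent vector $(x,\zeta)$ moves the middle of $C'$ with normal
velocity $\varphi_0(x)+\mf{n}\zeta$. Here $\varphi_0(x)$ is a smooth
section of $N_0$ supported in the middle. Near $p$ it is the class of
the constant vector $(x_p,0)$, so its value at $p$ is $x_p$ under
\eqref{eqn:TM}. Since $P_0$ and $\mc{L}$ linearize the same equation,
\begin{equation}
\label{eqn:same}
P_0\big(\varphi_0(x)+\mf{n}\zeta\big)=\mf{n}\,\mc{L}(x,\zeta).
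\end{equation}
In particular $P_0\varphi_0(x)$ vanishes at each $p$, because $1/v$ is
not in $L^4$.

Extend $\varphi_0$ to a continuous family of linear maps $\varphi_q$,
from $T_\Sigma\mc{M}$ to smooth sections supported in the middle, such
that at each $p$
\[
\varphi_q(x)=x_p,\qquad P_q\varphi_q(x)=0,
\]
and such that $\varphi_2$ is complex linear on $\bigoplus_p(N_0)_p$.
This is possible because the two conditions are affine, and if
$P_q=\partial_{\vbar}+B_q$ near $p$, then a cutoff of
$x_p-\vbar B_q(p)x_p$ satisfies them. Define
\[
\iota_q(x,\zeta)=\varphi_q(x)+\mf{n}\zeta,\qquad
\mc{L}_q=\mf{n}^{-1}P_q\,\iota_q:\ T_\Sigma\mc{M}\oplus\mc{X}\to L^4.
\]
By \eqref{eqn:n}, the quantities $\mf{n}^{-1}\dbar\mf{n}$,
$\mf{n}^{-1}B_q\mf{n}$ and $\mf{n}^{-1}P_q\varphi_q(x)$ are bounded. So
$\mc{L}_q|_{\mc{X}}$ has the form \eqref{eqn:class2}, and $\mc{L}_q$ is
a continuous path of index zero Fredholm operators. By
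\eqref{eqn:same}, $\mc{L}_0=\mc{L}$.

The map $\iota_q$ is injective, so it embeds $\Ker\mc{L}_q$ in
$\Ker P_q$. Multiplication by $\mf{n}$ has dense range in $L^4$, so it
maps $\Coker\mc{L}_q$ onto $\Coker P_q$. Both operators have index
zero, so both maps are isomorphisms. The same argument applies after
stabilizing by a finite dimensional space of forms. Hence the
determinant lines are identified continuously in $q$, and the paths
$\mc{L}_q$ and $P_q$ have the same parity.

Finally, $\mc{L}_2$ is the direct sum of the operators
$D_\pm|_{\Ker\ell_\pm}$ and an invertible complex linear operator. So
its tautological orientation is the one given by the complex
structures. Continue this orientation back to $q=0$. The isomorphism
\eqref{eqn:TM} is oriented, the asymptotics on $\Sigma$ follow the path
used to orient $\Coker D_\Sigma$, and the operators \eqref{eqn:class2}
with given asymptotics form a convex set. So the result is the
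orientation of $\det\mc{L}$ defined in \S\ref{sec:cobordism}. Thus the
parity of $\mc{L}_q$ is $\sgn\mc{L}$, and \eqref{eqn:parity} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissibility is Proposition~\ref{prop:generic}. Choose $\varepsilon$,
$r$, $\delta$, $R$ and $\mf{p}$ as above, in that order. By
\eqref{eqn:count} and Propositions~\ref{prop:sign} and
\ref{prop:cobordism},
\[
\#G(U_+,U_-)=\epsilon(U_+)\epsilon(U_-)\sum_{\tau=1}\sgn\mc{L}
=\epsilon(U_+)\epsilon(U_-)\,\#\mf{s}_0^{-1}(0).\qedhere
\]
\end{proof}

\end{document}
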